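\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\DGS}{\mathcal D_{\mathrm{GS}}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\title{The Core and the Nucleolus\\[2pt]of Gross Substitutes Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the cooperative game of the Kelso--Crawford job market, in which firms have gross substitutes valuations over sets of workers. We characterize the nucleolus as the unique core allocation at which, for every group of workers, the largest common raise that stays in the core equals the largest common cut. We give a strongly polynomial combinatorial algorithm for computing the nucleolus. We prove that the salaries in the nucleolus are Lipschitz in the valuations, with a constant independent of the size of the market. The characterization and a polynomial time algorithm extend to every unimodular demand type.
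\end{abstract}

\section{Introduction}

Let $F$ be a set of firms and $W$ a set of workers. Each firm has a value for every set of workers, and each worker takes at most one job. A valuation satisfies \emph{gross substitutes} if raising the salaries of some workers never causes the firm to drop a worker whose salary is unchanged~\cite{KC}. In the associated \emph{market game}, both firms and workers are players. A coalition earns the largest total value its firms can obtain from its workers. If every firm wants one worker, this is the assignment game~\cite{SS}. If every firm adds up the values of its workers subject to a quota, this is the many-to-one assignment game~\cite{ANS}.

For example, let the workers be the owners of the links of a network and let the firms be carriers. Each carrier assigns its own revenues to the links and earns the revenue of the best forest among the links it rents. These valuations satisfy gross substitutes and are not, in general, additive with a quota.

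The core of a gross substitutes market is nonempty and corresponds to the competitive salaries~\cite{KC,GS}. Competitive salaries exist more generally whenever the valuations share a unimodular demand type~\cite{DKM,BK}, which allows some complementarities~\cite{SY}. The nucleolus~\cite{Schmeidler} singles out one competitive salary vector. Its definition involves exponentially many coalitions, even among those with a single firm.

Polynomial time algorithms for the nucleolus are known for assignment games~\cite{SR} and matching games~\cite{KPT}. Bateni, Hajiaghayi, Immorlica and Mahini~\cite{BHIM} give one for many-to-one assignment games by pruning a sequence of linear programs. The problem is NP-hard when both sides have quotas~\cite{KTZ}. Atay, N\'u\~nez and Solymosi~\cite{ANS} describe the core of a many-to-one assignment game by quadratically many coalitions and ask whether these coalitions determine the nucleolus. We know of no earlier polynomial time algorithm for general gross substitutes valuations. On the structural side, the nucleolus of an assignment game depends only on the core~\cite{Nunez}. Llerena, N\'u\~nez and Rafels~\cite{LNR} characterize it by a strong form of the bisection property of Maschler, Peleg and Shapley~\cite{MPS}. In arbitrary games, a change in the data can be amplified exponentially in the nucleolus~\cite{EE}. Lipschitz allocations in approximate cores are studied in~\cite{KY}.

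We first extend the bisection characterization of~\cite{LNR} from assignment games to all markets of unimodular demand type. It follows that every description of the core with normals in the demand type determines the nucleolus, which answers the question of~\cite{ANS}. For gross substitutes, we then obtain the nucleolus from an optimal assignment by one minimum balancing computation~\cite{Schneider,YTO}. This takes $O(n^3+nm)$ operations for $n$ workers and $m$ firms. For other unimodular types we give a polynomial time algorithm. Finally, we show that changing gross substitutes valuations by a total of $\Delta$ moves each salary in the nucleolus by at most $24\Delta$. To our knowledge this bound is new even for assignment games.

\section{Preliminaries}

\subsection{Cooperative games}
Let $N$ be a finite set of players and let $w:2^N\to\R$ satisfy $w(\varnothing)=0$. For a vector $x$ and a set $C$ of coordinates, put $x(C)=\sum_{i\in C}x_i$, and let $\chi^C$ be the incidence vector of $C$. We abbreviate $\chi^{\{j\}}$ to $\chi^j$. A vector $x\in\R^N$ is an \emph{allocation} if $x(N)=w(N)$ and $x_i\ge w(\{i\})$ for all $i$. The \emph{excess} of a coalition $C\subseteq N$ is $x(C)-w(C)$. The \emph{core} consists of the allocations with no negative excess.

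Given a finite list of functions on a set $X$, sort their values at each point in nondecreasing order. A point of $X$ is \emph{lexicographically optimal} for the list if its sorted vector is lexicographically largest. Such a point exists when $X$ is compact and nonempty and the functions are continuous. The \emph{nucleolus} is the lexicographically optimal allocation for the list of all excesses. It is unique, and it lies in the core whenever the core is nonempty~\cite{Schmeidler}.

\subsection{The market game}
Put $m=|F|\ge1$ and $n=|W|\ge1$. Each firm $i$ has a nondecreasing valuation $v_i:2^W\to\R$ with $v_i(\varnothing)=0$. Algorithms access $v_i$ by value queries. The market game has player set $N=F\cup W$, and
\[
 w(C)=\max\Bigl\{\sum_{i\in C\cap F}v_i(R_i):\text{ the sets }R_i\subseteq C\cap W\text{ are pairwise disjoint}\Bigr\}.
\]
In particular, $w(\{i\}\cup R)=v_i(R)$ for $i\in F$ and $R\subseteq W$. Fix a partition $(T_i)_{i\in F}$ of $W$ that attains $w(N)$, allowing empty parts. We call it an \emph{optimal assignment}. It is convenient to add an auxiliary firm $o$ with $v_o=0$ and $T_o=\varnothing$. This firm is not a player. Write $F^+=F\cup\{o\}$.

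For a salary vector $p\in\R^W$, the \emph{profit} of firm $i$ from $R$ is $v_i(R)-p(R)$. Let $\pi_i(p)$ be the maximum profit, and say that $i$ \emph{demands} the sets attaining it. Define
\begin{equation}\label{eq:L}
 L(p)=p(W)+\sum_{i\in F^+}\pi_i(p)
     =w(N)+\sum_{i\in F^+}\bigl(\pi_i(p)-v_i(T_i)+p(T_i)\bigr).
\end{equation}
Every term of the last sum is nonnegative. The set of \emph{competitive salaries} is
\[
 P=\{p:L(p)=w(N)\}=\{p:\text{each }i\in F^+\text{ demands }T_i\text{ at }p\}.
\]
The first expression shows that $P$ does not depend on the optimal assignment. The condition on $o$ says that $p\ge0$.

\subsection{Demand types}
Let $Q_i(p)$ be the convex hull of the incidence vectors of the sets demanded by $i$ at $p$. Let $\D\subseteq\mathbb Z^W$ be a finite set of nonzero vectors that is closed under negation and contains all $\chi^j$. The market has \emph{type} $\D$ if every one-dimensional face of every $Q_i(p)$ is parallel to a member of $\D$~\cite{BK}. The auxiliary firm always meets this condition, since $Q_o(p)$ is a face of the unit cube. We call $\D$ \emph{unimodular} if the matrix with the members of $\D$ as rows is totally unimodular. In that case $|\D|\le n(n+1)$~\cite{Heller}.

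We use two known facts. First, the valuations satisfy gross substitutes if and only if the market has the unimodular type
\[
 \DGS=\{\pm\chi^j:j\in W\}\cup\{\chi^k-\chi^j:j,k\in W,\ j\ne k\},
\]
see~\cite{FY,BK}. Second, if the market has a unimodular type, then at some salary vector the firms of $F^+$ demand sets that partition $W$~\cite{DKM,BK}. At this vector $L(p)\le w(N)$, so $P\ne\varnothing$. From now on we assume that the market has a unimodular type $\D$.

\section{The core}\label{sec:core}

A \emph{step} at a set $T\subseteq W$ is a vector $d\in\D$ such that $\chi^T+d$ is the incidence vector of a set. Denote that set by $T+d$. The next lemma is a quantitative form of the single improvement property of Gul and Stacchetti~\cite{GS}.

\begin{lemma}\label{lem:steps}
For $i\in F^+$ and $T,R\subseteq W$, there are numbers $\lambda_d\ge0$, indexed by the steps at $T$, such that $\sum_d\lambda_d\le n$ and
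\[
 \chi^R-\chi^T=\sum_d\lambda_dd,\qquad
 v_i(R)-v_i(T)\le\sum_d\lambda_d\bigl(v_i(T+d)-v_i(T)\bigr).
\]
\end{lemma}
\begin{proof}
Consider the polyhedron $\conv\{(\chi^S,v_i(S)):S\subseteq W\}+\R_+(0,-1)$. Since $\chi^T$ is a vertex of the cube, $(\chi^T,v_i(T))$ is a vertex of this polyhedron. The vector from this vertex to $(\chi^R,v_i(R))$ is therefore a nonnegative combination of the directions of the incident edges.

The only unbounded edge direction is $(0,-1)$. A bounded edge is the set of maximizers of a function $(y,t)\mapsto t-p\cdot y$, so its projection is $Q_i(p)$. The ends of this projection are $0/1$ vectors whose difference is parallel to a member of $\D$. All members of $\D$ have entries $0,\pm1$, so the difference is a step at $T$. This proves the two displayed relations.

Every step is nonpositive on $T$ and nonnegative outside $T$. Hence
\[
 \sum_d\lambda_d\le\sum_d\lambda_d\|d\|_1=\|\chi^R-\chi^T\|_1\le n.\qedhere
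\]
\end{proof}

For $p\in\R^W$, let $x(p)$ pay $p_j$ to each worker $j$ and $v_i(T_i)-p(T_i)$ to each firm $i\in F$. For $i\in F^+$ and a step $d$ at $T_i$, put
\begin{equation}\label{eq:slack}
 s_{i,d}(p)=d\cdot p+v_i(T_i)-v_i(T_i+d).
\end{equation}
This is the excess at $x(p)$ of the coalition $\{i\}\cup(T_i+d)$, with $i$ omitted when $i=o$. The following description is standard for gross substitutes~\cite{KC,GS}.

\begin{theorem}\label{thm:core}
The core is $\{x(p):p\in P\}$. The set $P$ is a polytope, and $p\in P$ if and only if $s_{i,d}(p)\ge0$ for every $i\in F^+$ and every step $d$ at $T_i$.
\end{theorem}
\begin{proof}
The coalitions $\{i\}\cup T_i$ with $i\in F$ partition $N$, and their values sum to $w(N)$. They all have excess zero on the core, so every core allocation has the form $x(p)$. At $x(p)$, the excess of $\{i\}\cup R$ is the profit of $i$ from $T_i$ minus its profit from $R$. With $i=o$, the same expression gives the excess of $R$. An optimal assignment within an arbitrary coalition writes its excess as a sum of such terms. Thus $x(p)$ is in the core exactly when $p\in P$.

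If $p\in P$, all functions~\eqref{eq:slack} are nonnegative. Conversely, by Lemma~\ref{lem:steps}, the profit of $i$ from $R$ exceeds its profit from $T_i$ by at most $-\sum_d\lambda_ds_{i,d}(p)$. Finally, the steps $\pm\chi^j$ give $0\le p_j\le v_i(T_i)-v_i(T_i\setminus\{j\})$ for $j\in T_i$, so $P$ is bounded.
\end{proof}

\section{Unit directions and centered salaries}\label{sec:centered}

A \emph{$\D$-description} of $P$ is a finite list of functions $s_a(p)=d_a\cdot p-c_a$ with $d_a\in\D$ and $P=\{p:s_a(p)\ge0\text{ for all }a\}$. The functions~\eqref{eq:slack} form one such description. A \emph{unit direction} is a nonzero vector $u$ with $d\cdot u\in\{0,\pm1\}$ for all $d\in\D$. Unit directions are integral. For $p\in P$ and a unit direction $u$, every $\D$-description gives
\begin{equation}\label{eq:tau}
 \tau(p,u):=\max\{t\ge0:p+tu\in P\}=\min\{s_a(p):d_a\cdot u=-1\}.
\end{equation}
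Call $p\in P$ \emph{centered} if $\tau(p,u)=\tau(p,-u)$ for every unit direction $u$. This condition involves only $P$ and $\D$.

\subsection{Existence and uniqueness of the centered vector}

\begin{lemma}\label{lem:unique}
At most one vector of $P$ is centered.
\end{lemma}
\begin{proof}
Suppose that $p\ne p'$ are centered, and put $q=p-p'$. The cone
\[
 \Gamma=\{y:d\cdot y\ge0\text{ for all }d\in\D\text{ with }d\cdot q\ge0\}
\]
contains $q$ and lies in an orthant. Each extreme ray of $\Gamma$ solves $n-1$ linearly independent equations $d_1\cdot y=\dots=d_{n-1}\cdot y=0$ with $d_l\in\D$. By Cramer's rule, the ray has a generator $u$ with $d\cdot u=\pm\det(d,d_1,\dots,d_{n-1})$ for all $d$. Total unimodularity makes $u$ a unit direction.

Write $q$ as a positive combination of such generators, and let $\lambda u$ be one of the terms. If $d\in\D$ and $d\cdot u=1$, then $d\cdot q>0$, since otherwise $-d\cdot y\ge0$ would hold on $\Gamma$. All terms of the combination then have nonnegative product with $d$, so $d\cdot q\ge\lambda$. By symmetry, $d\cdot u=-1$ implies $d\cdot q\le-\lambda$. Formula~\eqref{eq:tau} now gives
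\[
 \tau(p,u)\le\tau(p',u)-\lambda,\qquad \tau(p,-u)\ge\tau(p',-u)+\lambda.
\]
The two vectors cannot both be centered.
\end{proof}

\begin{lemma}\label{lem:lex}
Let $\mathcal F$ be a finite list of affine functions $f(p)=z_f\cdot p-b_f$ with $z_f\in\mathbb Z^W$. Suppose that every member is nonnegative on $P$ and that $\mathcal F$ contains a $\D$-description of $P$. Then every lexicographically optimal point of $P$ for $\mathcal F$ is centered.
\end{lemma}
\begin{proof}
Let $p\in P$ and suppose that $\tau(p,-u)<\tau(p,u)$ for a unit direction $u$. Let $\mu$ be the least value $f(p)$ among the functions with $z_f\cdot u\ne0$. Applying~\eqref{eq:tau} to $-u$ shows that $\mu\le\tau(p,-u)$.

If $z_f\cdot u<0$, then $z_f\cdot u\le-1$ by integrality. Since $f$ is nonnegative at $p+\tau(p,u)u$, we obtain $f(p)\ge\tau(p,u)>\mu$. Thus every function that has value $\mu$ at $p$ and varies along $u$ increases along $u$. For small $t>0$, the point $p+tu$ lies in $P$, and all functions that vary along $u$ exceed $\mu$ there. The values below $\mu$ are unchanged and the value $\mu$ occurs fewer times. Hence $p$ is not lexicographically optimal.
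\end{proof}

The two lemmas show that $P$ has exactly one centered vector. Denote it by $\eta$.

\subsection{The exchange graph}\label{subsec:graph}

In this subsection $\D=\DGS$. Put $V=W\cup\{0\}$, where $0$ is a new node, and set $p_0=0$ and $\chi^0=0$. A function $f$ on $V$ represents the salary vector with entries $f_j-f_0$. For a nonempty proper subset $U$ of $V$, let $u_U$ be the vector represented by the indicator of $U$. These vectors are exactly the unit directions, and $u_{V\setminus U}=-u_U$. Thus a competitive salary vector is centered when the largest common raise and the largest common cut within $P$ agree for every group of workers.

Every member of $\DGS$ has the form $d=\chi^k-\chi^j$ with distinct $j,k\in V$. The \emph{exchange graph} on $V$ has an arc $(j,k)$ whenever this vector is a step at $T_i$ for some $i\in F^+$. Let $c_{jk}$ be the maximum of $v_i(T_i+d)-v_i(T_i)$ over these firms. The \emph{slack} of the arc at $p$ is $p_k-p_j-c_{jk}$. By Theorem~\ref{thm:core}, the slacks form a $\DGS$-description of $P$. Hence, for $p\in P$,
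\begin{equation}\label{eq:cut}
 \tau(p,u_U)=\text{the minimum slack at $p$ of an arc leaving }U.
\end{equation}
The graph is strongly connected, since it contains $(0,j)$ and $(j,0)$ for every worker $j$.

\begin{lemma}\label{lem:growth}
Let $p\in P$, let $U_1\supset\dots\supset U_k$ be nonempty proper subsets of $V$, and put $q=\sum_l\lambda_lu_{U_l}$ with $\lambda_l\ge0$. Then
\[
 L(p+q)-w(N)\ \ge\sum_{l:\ \tau(p,u_{U_l})=0}\lambda_l .
\]
\end{lemma}
\begin{proof}
Write $u_l=u_{U_l}$. Choose an injective function $y$ on $V$ with $y_0=0$ such that every $U_l$ is an upper level set of $y$. For each $i\in F^+$, let $\chi^{R_i}$ be a vertex of $Q_i(p)$ that minimizes $y$. An edge of $Q_i(p)$ at this vertex points in a direction $d=\chi^{j'}-\chi^{j}$ with $y_{j'}>y_j$. Therefore $d\cdot u_l\ge0$ for all $l$. It follows that $R_i$ minimizes every $u_l(R)$ over the sets $R$ demanded by $i$ at $p$.

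Since $\pi_i(p+q)\ge\pi_i(p)-q(R_i)$ and the sets $T_i$ partition $W$, equation~\eqref{eq:L} gives
\[
 L(p+q)-w(N)\ge\sum_l\lambda_l\sum_{i\in F^+}\bigl(u_l(T_i)-u_l(R_i)\bigr).
\]
Each $T_i$ is demanded, so every difference on the right is nonnegative. If $\tau(p,u_l)=0$, then by~\eqref{eq:tau} some firm $i$ has a step $d$ with $s_{i,d}(p)=0$ and $d\cdot u_l=-1$. This firm also demands $T_i+d$, so $u_l(T_i)-u_l(R_i)\ge1$.
\end{proof}

\section{The nucleolus}

\subsection{Coalitions that determine the nucleolus}

\begin{theorem}\label{thm:nucleolus}
In a market of unimodular type $\D$, the nucleolus is $x(\eta)$, where $\eta$ is the unique centered vector of $P$. For every $\D$-description of $P$, the vector $\eta$ is the unique lexicographically optimal point of $P$. In particular, two markets of type $\D$ with the same competitive salaries have the same salaries in the nucleolus.
\end{theorem}
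\begin{proof}
The nucleolus lies in the core, so it equals $x(p)$ for a point $p\in P$ that is lexicographically optimal for the excesses. The excess of a coalition $C$ at $x(p)$ is an affine function of $p$ with the integral coefficient vector $\chi^{C\cap W}-\sum_{i\in C\cap F}\chi^{T_i}$. These functions are nonnegative on $P$ and include the functions~\eqref{eq:slack}. Lemmas~\ref{lem:unique} and~\ref{lem:lex} give $p=\eta$. The same lemmas apply to the list formed by any $\D$-description.
\end{proof}

In a many-to-one assignment game, $v_i(R)$ is the largest sum of at most $r_i$ of the numbers $a_{ij}\ge0$ with $j\in R$. As in~\cite{ANS}, suppose that $\sum_ir_i=n$ and take an optimal assignment with $|T_i|=r_i$. By~\cite[Proposition~2]{ANS}, the core is described by the coalitions
\begin{equation}\label{eq:ANS}
 \{i\}\cup T_i,\qquad \{j\},\qquad \{i\}\cup(T_i\setminus\{j\}),\qquad \{i\}\cup(T_i\setminus\{j\})\cup\{k\},
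\end{equation}
where $i\in F$, $j\in T_i$ and $k\in W\setminus T_i$.

\begin{corollary}
The nucleolus of a many-to-one assignment game is the unique allocation that is lexicographically optimal for the excesses of the coalitions~\eqref{eq:ANS}.
\end{corollary}
\begin{proof}
The valuations satisfy gross substitutes, so the core is nonempty. A lexicographically optimal allocation therefore gives nonnegative excess to all listed coalitions and belongs to the core. On the core, the coalitions $\{i\}\cup T_i$ have excess zero. The remaining excesses form a $\DGS$-description of $P$, and Theorem~\ref{thm:nucleolus} applies.
\end{proof}

\subsection{Computation of the nucleolus}

We use the following result on minimum balancing~\cite{Schneider,YTO}. Let a strongly connected digraph have $\nu$ nodes, $\kappa$ arcs and real arc costs. Then there is a node potential such that, for every nonempty proper node set, the least reduced cost of a leaving arc equals the least reduced cost of an entering arc. Such a potential can be found with $O(\nu\kappa+\nu^2\log\nu)$ arithmetic operations and comparisons.

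\begin{theorem}\label{thm:algorithms}
The following statements hold.
\begin{enumerate}
 \item For gross substitutes valuations, the nucleolus can be computed in strongly polynomial time. Given an optimal assignment, $O(n^2+nm)$ value queries and $O(n^3+nm)$ further operations suffice.
 \item For a given unimodular type and integer valuations bounded by $M$, the nucleolus can be computed with value queries in time polynomial in $n$, $m$ and $\log M$.
\end{enumerate}
\end{theorem}
\begin{proof}
For gross substitutes, valuated matroid intersection finds an optimal assignment in strongly polynomial time~\cite{Murota,PL}. There are $O(nm)$ steps that add a worker and $O(n^2)$ steps that remove or exchange one. Querying them gives the exchange graph. Apply minimum balancing with costs $-c_{jk}$. This gives a vector $p$ at which the least leaving slack equals the least entering slack for every nonempty proper set $U\subset V$.

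We claim that $p\in P$. Let $\mu$ be the least slack of an arc, attained at $(j,k)$. Let $U$ consist of the nodes reachable from $k$ along arcs of slack $\mu$. If $j\notin U$, then an arc of slack $\mu$ enters $U$ and none leaves, which is impossible. Thus some directed cycle has slack $\mu$ on every arc. The total slack of a cycle is independent of the salaries and is nonnegative on $P$. Hence $\mu\ge0$. By~\eqref{eq:cut}, the vector $p$ is centered, and $x(p)$ is the nucleolus.

For the second statement, we first show how to find a demanded set at a rational vector $p$. If the profit from $T$ is $\pi_i(p)-\gamma$, then Lemma~\ref{lem:steps} gives a step at $T$ that gains at least $\gamma/n$. Start at the empty set and repeatedly take a best step. The gap is initially at most $M+\|p\|_1$ and is always a multiple of $1/D$, where $D$ is a common denominator of $p$. It therefore vanishes after polynomially many steps.

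This solves the separation problem for the inequalities $y_i+p(R)\ge v_i(R)$ and $p\ge0$. The minimum of $y(F)+p(W)$ subject to them is $w(N)$, and the optimal face is the core. The ellipsoid method~\cite{GLS} now computes $c_d=\min\{d\cdot p:p\in P\}$ for every $d\in\D$. By Theorem~\ref{thm:core}, the functions $s_d(p)=d\cdot p-c_d$ form a $\D$-description of $P$.

It remains to run the usual sequence of linear programs~\cite{MPS} on these $|\D|$ functions. Stage $r$ maximizes $\varepsilon$ subject to $s_d(p)\ge\varepsilon$ for the functions not yet fixed, and $s_d(p)=\varepsilon_l$ for those fixed at a stage $l<r$. Denote its value by $\varepsilon_r$, and fix the inequalities that have positive multipliers in an optimal dual solution. By induction and complementary slackness, the lexicographically optimal point $\eta$ is optimal at every stage. After at most $|\D|$ stages all functions are fixed, which determines $\eta$.

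To bound the encoding lengths, regard the equations fixed up to stage $r$ as a linear system in $p,\varepsilon_1,\dots,\varepsilon_r$. The dual multipliers show successively that this system determines each $\varepsilon_l$. Its coefficients are $0,\pm1$, so Cramer's rule gives polynomial encoding length. Finally, firm $i$ receives $\pi_i(\eta)$, which we compute by finding a demanded set.
\end{proof}

\subsection{Dependence of the nucleolus on the valuations}

We compare two markets by shifting both centered vectors by the same vector. The shift must preserve both sets of competitive salaries while making many arcs tight. The next lemma provides it.

\begin{lemma}\label{lem:three}
Let $h_1,\dots,h_s\ge0$. The set $\{1,\dots,s\}$ can be divided into three classes such that, for each class $K$, there are real numbers $\varphi_0,\dots,\varphi_s$ with
\begin{align}
 \varphi_r-\varphi_{r-1}&=h_r &&(r\in K),\label{eq:jump}\\
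 |\varphi_b-\varphi_a|&\le\max\{h_r:a<r\le b\} &&(0\le a<b\le s).\label{eq:spread}
\end{align}
\end{lemma}
\begin{proof}
We use three colors. Give the auxiliary indices $0$ and $s+1$ different colors, and start with the segment $(0,s+1)$. In a segment $(\alpha,\beta)$ with $\beta>\alpha+1$, choose $r$ with $\alpha<r<\beta$ maximizing $h_r$. Give $r$ the color used by neither $\alpha$ nor $\beta$, and continue with $(\alpha,r)$ and $(r,\beta)$.

Fix a color, say red, and let $K$ be the set of red indices in $\{1,\dots,s\}$. For each segment $(\alpha,\beta)$ of the recursion, we construct $\varphi_\alpha,\dots,\varphi_{\beta-1}$ satisfying all conditions~\eqref{eq:jump} and~\eqref{eq:spread} that involve only these numbers. We also require that $\varphi_\alpha$ is the largest of them if $\alpha$ is red, and that $\varphi_{\beta-1}$ is the smallest if $\beta$ is red. For $\beta=\alpha+1$ there is a single number, and any value works.

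Otherwise take the two lists constructed for $(\alpha,r)$ and $(r,\beta)$. By~\eqref{eq:spread} and the choice of $r$, each list lies in an interval of length $h_r$. At most one of $\alpha,r,\beta$ is red, and we translate the lists as follows.
\begin{enumerate}
 \item If $r$ is red, make the minimum $\varphi_{r-1}$ of the first list zero and the maximum $\varphi_r$ of the second list equal to $h_r$.
 \item If $\alpha$ is red, make both maxima equal to $h_r$.
 \item Otherwise make both minima zero.
\end{enumerate}
In each case both lists lie in $[0,h_r]$, which gives~\eqref{eq:spread} for $a<r\le b$. The first case gives~\eqref{eq:jump} at $r$. The other two cases give the additional requirements on $\varphi_\alpha$ and $\varphi_{\beta-1}$.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $(v_i)$ and $(v_i')$ be gross substitutes markets with the same firms and workers, and put
\[
 \Delta=\sum_{i\in F}\ \max_{R\subseteq W}|v_i(R)-v_i'(R)|.
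\]
Then the salary vectors $\eta$ and $\eta'$ of their nucleoli satisfy $|\eta_j-\eta'_j|\le24\Delta$ for every $j\in W$.
\end{theorem}
\begin{proof}
Primes refer to the second market, which has its own optimal assignment and exchange graph. We have $|L'(p)-L(p)|\le\Delta$ for every $p$, and $|w'(N)-w(N)|\le\Delta$. Hence
\begin{equation}\label{eq:twodelta}
 L'(p)-w'(N)\le2\Delta\qquad(p\in P).
\end{equation}

Put $q=\eta-\eta'$ and $q_0=0$. Let $y_0<\dots<y_k$ be the distinct values of $q$ on $V$. For $1\le l\le k$, set $\lambda_l=y_l-y_{l-1}$ and $U_l=\{j\in V:q_j\ge y_l\}$. Then
\[
 q=\sum_{l=1}^k\lambda_lu_{U_l},\qquad |q_j|\le\sum_{l=1}^k\lambda_l\quad(j\in W).
\]
Write $\tau_l=\tau(\eta,u_{U_l})$ and $\tau'_l=\tau'(\eta',u_{U_l})$, and let $A=\{l:\tau'_l\le\tau_l\}$. We will prove that $\lambda(A)\le12\Delta$. Interchanging the markets replaces each $U_l$ by its complement. Since both vectors are centered, it also interchanges $\tau_l$ and $\tau'_l$. The same bound then holds for the indices outside $A$, and the theorem follows. We may assume $A\ne\varnothing$.

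Say that an arc \emph{crosses} $l$ if exactly one of its ends lies in $U_l$. By~\eqref{eq:cut} and centeredness, an arc of the first graph that crosses $l$ has slack at least $\tau_l$ at $\eta$. Likewise, an arc of the second graph that crosses $l$ has slack at least $\tau'_l$ at $\eta'$. For each $l\in A$, choose an arc $a_l$ of the second graph that leaves $U_l$ and has slack exactly $\tau'_l$ at $\eta'$. The indices crossed by $a_l$ form an interval $J_l$ containing $l$, and $a_l$ leaves $U_t$ for every $t\in J_l$.

Take an inclusion minimal subfamily of these intervals that covers $A$, and order it by left ends. No member is contained in the union of the others. Therefore the members in odd positions are pairwise disjoint, and so are those in even positions. One of the two families consists of disjoint intervals $J_{l_1},\dots,J_{l_s}$, with $l_1<\dots<l_s$, such that $\sum_r\lambda(J_{l_r})\ge\lambda(A)/2$. Apply Lemma~\ref{lem:three} with $h_r=\tau'_{l_r}$. One of the three classes $K$ satisfies
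\begin{equation}\label{eq:sixth}
 \sum_{r\in K}\lambda(J_{l_r})\ge\lambda(A)/6.
\end{equation}
Let $\varphi_0,\dots,\varphi_s$ be the numbers for this class. For $j\in V$, let $\rho(j)$ count the sets among $U_{l_1},\dots,U_{l_s}$ that contain $j$. Let $f$ be the salary vector represented by $j\mapsto\varphi_{\rho(j)}$.

Consider an arc of either graph whose ends have $\rho$-values $a<b$. It crosses $l_r$ for every $r$ with $a<r\le b$. Since $h_r=\tau'_{l_r}\le\tau_{l_r}$, its slack at the corresponding centered vector is at least $\max\{h_r:a<r\le b\}$. By~\eqref{eq:spread}, adding $f$ changes the slack by at most this amount. The slack of an arc with equal $\rho$-values does not change. Consequently,
\[
 \eta+f\in P,\qquad \eta'+f\in P'.
\]
Now let $r\in K$. As the intervals are disjoint, $a_{l_r}$ crosses no index among $l_1,\dots,l_s$ except $l_r$. Its tail has $\rho$-value $r$ and its head has $\rho$-value $r-1$. By~\eqref{eq:jump}, its slack at $\eta'+f$ is $\tau'_{l_r}-h_r=0$. Thus $\tau'(\eta'+f,u_{U_t})=0$ for every $t\in J_{l_r}$.

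Apply Lemma~\ref{lem:growth} to the second market at the point $\eta'+f$. Since $\eta'+f+q=\eta+f\in P$, inequalities~\eqref{eq:sixth} and~\eqref{eq:twodelta} give
\[
 \lambda(A)/6\le L'(\eta+f)-w'(N)\le2\Delta.\qedhere
\]
\end{proof}

The last example shows that a nonempty core cannot replace unimodularity in Theorem~\ref{thm:nucleolus}.

\begin{example}[Three identical workers]
Let $0\le\sigma\le1$, and consider two firms and three workers. The first firm has value $\sigma$ for one worker and value $2$ for two or more. The second firm has value $2$ for every nonempty set. An optimal assignment sends any one worker to the second firm and the other two to the first. Every core allocation therefore pays all workers a common salary $t$ and pays the firms $2-2t$ and $2-t$. The remaining core inequalities reduce to $0\le t\le1$, so the core does not depend on $\sigma$.

Among the coalitions with at most one firm, the nonconstant excesses are $t$, $2t$, $3t$, $2-t$, $2-2t$ and $2-\sigma-t$. Every other excess is a sum of excesses of such coalitions. The nucleolus thus maximizes $\min\{t,\,2-2t,\,2-\sigma-t\}$, which gives
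\[
 t=\min\{2/3,\ 1-\sigma/2\}.
\]
For $\sigma=1$ the valuations satisfy gross substitutes, and $t=1/2$ is the midpoint of the core. For $\sigma=0$ the nucleolus has $t=2/3$. In this case every type of the market contains the three vectors $\chi^j+\chi^k$ with $j\ne k$, whose determinant is $\pm2$.
\end{example}

\end{document}
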